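\documentclass[12pt,reqno]{amsart}
\usepackage{a4,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\def\Ad{{\rm Ad}}
\def\ad{{\rm ad}}
\def\Aut{{\rm Aut}}
\def\a{{\mathfrak a}}
\def\g{{\mathfrak g}}
\def\k{{\mathfrak k}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\B{{\mathbb B}}
\def\HH{{\mathbb H}}
\def\E{{\mathcal E}}

\begin{document}

\title[Stein quotients of bounded symmetric domains]{Stein quotients of bounded symmetric domains by discrete groups of small critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a bounded symmetric domain of arbitrary rank and let $\Gamma$ be a torsion-free discrete group of automorphisms of $D$ whose critical exponent, with respect to the Kobayashi distance, is smaller than $2$. When $D$ is the unit ball, Dey and Kapovich conjectured, and Gao recently proved, that $D/\Gamma$ is Stein. We prove the same conclusion in every rank if the injectivity radius of $D/\Gamma$ is bounded below or decays subexponentially, and also if $\Gamma$ does not contain $\Z^2$. In particular it holds for all coverings of compact quotients of $D$ with exponent smaller than $2$. The bound $2$ is optimal, and $\Gamma$ need not be finitely generated. For the remaining groups we reduce the problem to the stabilizers of the components of the thin part.

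The main tool is a property of analytic discs in $D$: with a definite probability, two boundary points of a disc lie on a maximal flat which passes close to its center.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Behnke and Stein, the quotient of the unit disc by a torsion-free Fuchsian group is Stein as soon as it is not compact. For the unit ball $\B^n$, with $n>1$, a non-compact quotient may contain compact curves or have pseudoconcave ends. Dey and Kapovich proved that the quotient by a convex cocompact group of critical exponent smaller than $2$ is Stein, and conjectured that convex cocompactness is superfluous \cite{DeKa20}. The conjecture was proved by Sarem for geometrically finite groups \cite{Sar24} and by Gao in general \cite{Gao26}.

This paper deals with the same problem for bounded symmetric domains of higher rank. There the quotient is known to be Stein for cyclic groups \cite{Mie10}, for certain unipotent groups \cite{Mie24}, and for groups commuting with an antiholomorphic self-map (\cite{Gao26}, Prop.\,6.3). As far as we know, whether a critical exponent smaller than $2$ is sufficient has been open even for coverings of compact quotients of the bidisc.

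Let $D\subset\C^n$ be a bounded symmetric domain of rank $r$, not necessarily irreducible. Denote by $d$ its Kobayashi distance, normalized so that $\tanh d(0,\zeta)=|\zeta|$ on the unit disc. For a torsion-free discrete subgroup $\Gamma$ of $\Aut(D)$, set $X:=D/\Gamma$ and
$$|\gamma|:=d(0,\gamma\cdot0),\qquad \delta(\Gamma):=\inf\Big\{t>0\ :\ \sum_{\gamma\in\Gamma}e^{-t|\gamma|}<\infty\Big\}.$$
On the ball, this is the critical exponent used in the above papers. The functions
\begin{equation}\label{ELLIOTA}
\ell(z):=d(z,\Gamma\cdot0),\qquad \iota(z):=\min\Big\{1,\ \inf_{\gamma\not=1}d(z,\gamma\cdot z)\Big\}
\end{equation}
descend to continuous functions on $X$. The first one is an exhaustion. The second one is positive and measures the injectivity radius.

\medskip\noindent
{\bf Theorem \ref{MAIN}.} {\sl Assume that $\delta(\Gamma)<2$ and that $\log(1/\iota)=o(\ell)$ at infinity in $X$. Then $X$ is Stein and hyperconvex.}

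\medskip
This settles the problem for coverings of compact locally symmetric varieties.

\medskip\noindent
{\bf Corollary \ref{COVERINGS}.} {\sl Let $\Gamma$ be a torsion-free subgroup of a cocompact lattice in $\Aut(D)$. If $\delta(\Gamma)<2$, then $D/\Gamma$ is Stein and hyperconvex.}

\medskip
For every $\Gamma$ with $\delta(\Gamma)<2$, we construct a strictly plurisubharmonic function on $X$ which is proper on each thick part $\{\iota\ge\varepsilon\}$ (Prop.\,\ref{THICK}). As a consequence, $X$ is Stein if and only if the coverings associated to the components of its thin part are Stein (Thm.\,\ref{REDUCTION}). This leads to a second criterion, which involves only the abstract group $\Gamma$ and puts no restriction on the injectivity radius.

\medskip\noindent
{\bf Theorem \ref{NOZ2}.} {\sl Assume that $\delta(\Gamma)<2$ and that $\Gamma$ has no subgroup isomorphic to $\Z^2$. Then $X$ is Stein.}

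\medskip
The second assumption holds for free groups of any rank, for surface groups, and for all subgroups of word hyperbolic groups. For every $D$, both theorems fail when $\delta(\Gamma)=2$ (Ex.\,\ref{SHARP}).

We do not settle the problem for all discrete groups. The case left open is that in which $1\le\delta(\Gamma)<2$, the group contains $\Z^2$, and $\iota$ decays exponentially along some divergent sequence (cf.\,Rem.\,\ref{OPEN}).

The scheme of the proof is that of Gao \cite{Gao26}. One bounds the portion of the boundary of an analytic disc which returns to a given compact subset of $X$ by counting pairs of orbit points. Then one passes to plurisubharmonic functions by Poletsky's theorem, and glues them with exhaustions of the thin part. In rank one the count depends on negative curvature: two points which are seen from $x$ under a definite angle are joined by a geodesic passing close to $x$. This is false as soon as $D$ contains a flat plane, and our contribution is a substitute for it which is valid in every rank.

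We measure distances by means of a finite dimensional representation of $\Aut(D)^0$, and show that the center of an analytic disc lies almost between two of its boundary points with a definite probability (Prop.\,\ref{TRANSVERSE}). Otherwise the boundary values would concentrate on a complex hypersurface missing the center, against Jensen's inequality. A computation in Iwasawa coordinates then shows that the points lying almost between two given ones have bounded unipotent component. Hence they stay close to a maximal flat, and fill a set of polynomial size (Prop.\,\ref{FLAT}).

In the appendix we discuss the optimality of the bound and apply the results to coverings of Hilbert and Siegel modular varieties.

\section{Preliminaries}\label{PRELIMINARIES}

For the facts recalled in this section we refer to \cite{Wol72} and to \cite{Kna02}, Ch.\,VI and VII. Write $D=G/K$, where $G=\Aut(D)^0$ is a semisimple Lie group with trivial center, contained in the adjoint group $G^\C$ of $\g^\C$. Let $\g=\k\oplus\p$ be the Cartan decomposition, with Cartan involution $\theta$. There is an element $Z_0$ in the center of $\k$ such that $\ad Z_0=\pm i$ on the summands of $\p^\C=\p^+\oplus\p^-$. The element $s:=\exp(\pi Z_0)$ of $K$ satisfies $\Ad_s=\theta$ and $s^2=1$.

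We identify $D$ with its Harish-Chandra realization in $\p^+\cong\C^n$. Thus
\begin{equation}\label{HC}
g\in\exp(g\cdot0)\,K^\C\exp(\p^-),\qquad\hbox{for all } g\in G.
\end{equation}
The domain $D$ is the open unit ball of a norm $\|\cdot\|_D$, and $\tanh d(0,z)=\|z\|_D$. We write $B(a,L)$ for the closed $d$-ball of center $a$ and radius $L$.

Let $\a$ be a maximal abelian subspace of $\p$, so that $\dim\a=r$. Fix a system $\Sigma^+$ of positive restricted roots, with closed Weyl chamber $\a^+$. Let $N$ and $\overline N$ be the unipotent groups with Lie algebras $\n=\oplus_{\alpha\in\Sigma^+}\g^\alpha$ and $\theta\n$, and let $A=\exp\a$. Then
$$G=ANK=\overline NAK=K\exp(\a^+)K.$$
By the polydisc theorem, there is a basis $A_1,\ldots,A_r$ of $\a$ such that
\begin{equation}\label{POLYDISC}
\textstyle d\big(0,\exp(\sum_jt_jA_j)\cdot0\big)=\max_j|t_j|.
\end{equation}
In particular, the flat $A\cdot0$ is isometric to an $r$-dimensional normed space.

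An {\it analytic disc} is a holomorphic map $\varphi$ from a neighborhood of the closed unit disc into $D$. Its {\it center} is $\varphi(0)$. Denote by $\lambda$ the normalized arc length on the unit circle $\T$. For $a=g\cdot0$, set
$$q(z,a):=\cosh^{-2}d(z,a)=1-\|g^{-1}\cdot z\|_D^2 .$$
Then $-q(\,\cdot\,,a)$ is plurisubharmonic and $0<q\le4e^{-2d}$. By the mean value inequality, an analytic disc with center $x$ satisfies
\begin{equation}\label{HITTING}
\lambda\{\zeta\in\T\ :\ \varphi(\zeta)\in B(a,L)\}\le 4\cosh^2(L)\,e^{-2d(x,a)}.
\end{equation}

Choose a Cartan subalgebra of $\g^\C$ containing $\a$ and a positive root system compatible with $\Sigma^+$. Let $V$ be the irreducible $G^\C$-module whose highest weight is the sum of the positive roots. Endow $V$ with an inner product $\langle\,\cdot\,,\,\cdot\,\rangle$ invariant under the compact form $\k\oplus i\p$. We write $|\cdot|$ for the norm on $V$ and $\|\cdot\|$ for the operator norm. The adjoints of $Y\in\g$ and $g\in G$ are
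$$Y^*=-\theta Y,\qquad g^*=sg^{-1}s.$$
It follows that $\|g^{-1}\|=\|g\|$ and that
$$h(\xi,\xi'):=\langle s\xi,\xi'\rangle$$
is a $G$-invariant Hermitian form on $V$, with $|h(\xi,\xi')|\le|\xi||\xi'|$.

Let $v$ be a highest weight vector of norm one. It is fixed by $N$, and $\a$ acts on it by the weight $\chi=\sum_{\alpha\in\Sigma^+}(\dim\g^\alpha)\,\alpha$, which has positive scalar product with every root in $\Sigma^+$. For $H\in\a^+$ one has $\|\exp H\|=e^{\chi(H)}$. The formula
$$\sigma(g\cdot0,\,g'\cdot0):=\log\|g^{-1}g'\|$$
defines a $G$-invariant distance on $D$. Since $\chi$ is positive on $\a^+\setminus\{0\}$, by (\ref{POLYDISC}) there is a constant $C_0\ge1$ such that
\begin{equation}\label{COMPARE}
C_0^{-1}d\le\sigma\le C_0\,d.
\end{equation}
The failure of a point $x$ to lie between $z$ and $w$ is measured by the {\it excess}
$$\E_x(z,w):=\sigma(z,x)+\sigma(x,w)-\sigma(z,w)\ \ge0.$$

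The eigenvalues of $-iZ_0$ on $V$ are real. Let $F$ be the eigenspace of the smallest one. It is stable under $K^\C$ and annihilated by $\p^-$. The involution $s$ acts on $F$ by a scalar, so {\it the form $h$ is definite on $F$}. For $z\in\p^+$, set
$$F_z:=\exp(z)F.$$
By (\ref{HC}), one has $gF=F_{g\cdot0}$ for all $g\in G$.

\begin{lem}\label{VECTORS}
There exist a constant $c_0>0$ and a Borel map $z\mapsto\xi_z$ from $D$ to the unit sphere of $V$ such that $\xi_z\in F_z$ and
$$|h(\xi_z,\xi_w)|\le c_0^{-2}\,e^{-\E_0(z,w)},\qquad\hbox{for all } z,w\in D.$$
\end{lem}

\begin{proof}
Let $g=\bar\nu\exp(H)k$, with $\bar\nu\in\overline N$, $H\in\a$ and $k\in K$. Since $\bar\nu^*\in N$, one has $\langle gf,v\rangle=e^{\chi(H)}\langle kf,v\rangle$ for all $f\in F$. As $G\cdot F$ spans $V$, the vector $v$ is not orthogonal to $F$. Choose a unit vector $f_0\in F$ with $c:=|\langle f_0,v\rangle|>0$. If $g=k_1\exp(H)k_2$, with $k_1,k_2\in K$ and $H\in\a^+$, then
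$$|gk_2^{-1}f_0|\ge|\langle\exp(H)f_0,v\rangle|=c\,e^{\chi(H)}=c\,\|g\|.$$
So the restriction of $g$ to $F$ has norm at least $c\|g\|$.

Fix an orthonormal basis of $F$ and set $c_0:=c/\sqrt{\dim F}$. For $z\in D$, let $g_z$ be the element of $\exp\p$ with $g_z\cdot0=z$, and let $f_z$ be the first basis vector such that $|g_zf_z|\ge c_0\|g_z\|$. Define $\xi_z:=g_zf_z/|g_zf_z|$. By the invariance of $h$,
$$|h(\xi_z,\xi_w)|=\frac{|h(f_z,g_z^{-1}g_wf_w)|}{|g_zf_z|\,|g_wf_w|}\le\frac{\|g_z^{-1}g_w\|}{c_0^2\,\|g_z\|\,\|g_w\|}=c_0^{-2}\,e^{-\E_0(z,w)}.$$
\end{proof}

\begin{lem}\label{PROPER}
The map $N\to V$, given by $\nu\mapsto\nu^*v$, is proper.
\end{lem}

\begin{proof}
As $\nu\mapsto\nu^*$ is a diffeomorphism of $N$ onto $\overline N$, it is enough to consider the $\overline N$-orbit map through $v$. Let $\alpha\in\Sigma^+$ and $0\not=Y\in\g^{-\alpha}$. The bracket $[Y^*,Y]=[Y,\theta Y]$ is a positive multiple of the vector in $\a$ dual to $\alpha$ (\cite{Kna02}, Prop.\,6.52). Since $Y^*v=0$, one has
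$$|Yv|^2=\chi([Y^*,Y])>0.$$
Distinct root spaces send $v$ into distinct $\a$-weight spaces. Hence no non-zero element of $\theta\n$ annihilates $v$. As $\overline N$ acts unipotently, the orbit map is injective. The orbits of a connected group of unipotent linear maps are closed (\cite{CoGr90}, Thm.\,3.1.4). Therefore the orbit map is a homeomorphism onto a closed subset of $V$.
\end{proof}

\section{The boundary values of an analytic disc in $G/K$}

No discrete group appears in this section. We first show that the center of an analytic disc has bounded excess with respect to many pairs of boundary points. It is essential that the constants do not depend on the disc.

\begin{prop}\label{TRANSVERSE}
For every $m>0$ there exist constants $M,\eta>0$ with the following property. If $\varphi$ is an analytic disc with center $x$ and $E\subset\T$ is a Borel set with $\lambda(E)\ge m$, then
$$(\lambda\otimes\lambda)\big\{(\zeta,\zeta')\in E\times E\ :\ \E_x(\varphi(\zeta),\varphi(\zeta'))\le M\big\}\ge\eta.$$
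\end{prop}

\begin{proof}
By $G$-invariance we may take $x=0$. Set
$$I(\varphi,E):=\int_E\int_E|h(\xi_{\varphi(\zeta)},\xi_{\varphi(\zeta')})|\,d\lambda(\zeta)\,d\lambda(\zeta').$$

\noindent
{\bf Claim.} {\sl There exists $\eta>0$ such that $I(\varphi,E)\ge2\eta$ whenever $\varphi(0)=0$ and $\lambda(E)\ge m$.}

\smallskip\noindent
{\it Proof of the claim.} Suppose that $I(\varphi_j,E_j)\to0$ for a sequence of such pairs. The set
$$S:=\{(z,\xi)\in\overline D\times V\ :\ \xi\in F_z,\ |\xi|=1\}$$
is compact. Let $\mu_j$ be the image on $S$ of the measure $\lambda|_{E_j}$ under the map $\zeta\mapsto(\varphi_j(\zeta),\xi_{\varphi_j(\zeta)})$. After passing to a subsequence, the $\mu_j$ converge weakly to a positive measure $\mu$ with $\mu(S)\ge m$. Then $\mu_j\otimes\mu_j$ converges weakly to $\mu\otimes\mu$, and the continuous function $|h(\xi,\xi')|$ has integral zero with respect to $\mu\otimes\mu$. So it vanishes on ${\rm supp}\,\mu\times{\rm supp}\,\mu$. In other words, $h$ vanishes identically on the complex subspace
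$$U:={\rm span}\{\xi\ :\ (z,\xi)\in{\rm supp}\,\mu\hbox{ for some }z\}.$$
Since $h$ is definite on $F$, one has $U\cap F=\{0\}$. Choose a complex linear projection $\pi\colon V\to F$ whose kernel contains $U$, and define a holomorphic polynomial on $\p^+$ by
$$p(z):=\det\big(\pi\circ\exp(z)|_F\big).$$
Then $p(0)=1$. If $(z,\xi)\in{\rm supp}\,\mu$, then $\xi$ is a non-zero vector in $\exp(z)F\cap\ker\pi$, and therefore $p(z)=0$.

Let $b:=\max_{\overline D}|p|$. For $t>0$, the function $\psi_t:=\max\{\log(|p|/b),-t\}$ is plurisubharmonic, continuous and non-positive on $\overline D$. Hence
$$\int_S\psi_t(z)\,d\mu_j=\int_{E_j}\psi_t\circ\varphi_j\,d\lambda\ge\int_\T\psi_t\circ\varphi_j\,d\lambda\ge\psi_t(0)\ge-\log b.$$
In the limit one obtains $-t\mu(S)\ge-\log b$. This is impossible for $t>(\log b)/m$, and the claim follows.

\smallskip
Now choose $M>0$ with $c_0^{-2}e^{-M}\le\eta$. By Lemma \ref{VECTORS}, the pairs with excess larger than $M$ contribute at most $\eta$ to $I(\varphi,E)$. As the integrand is bounded by $1$, the remaining pairs have measure at least $\eta$.
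\end{proof}

Next we estimate the size of the sets
$$J_M(a,b):=\{x\in D\ :\ \E_x(a,b)\le M\}.$$

\begin{prop}\label{FLAT}
For every $M>0$ there is a constant $C>0$ such that, for all $a,b\in D$, the set $J_M(a,b)$ is covered by at most $C(1+d(a,b))^r$ balls of radius $C$.
\end{prop}

\begin{proof}
We may assume that $a=0$ and $b=\exp(H)\cdot0$, with $H\in\a^+$. Write a point $x\in J_M(a,b)$ as $x=g\cdot0$, where $g=\exp(H')\nu$, with $H'\in\a$ and $\nu\in N$. Testing the operator norms on $v$, one finds
\begin{align*}
\sigma(a,x)&\ge\log|g^*v|=\chi(H')+\log|\nu^*v|,\\
\sigma(x,b)&\ge\log|\nu^{-1}\exp(H-H')v|=\chi(H)-\chi(H').
\end{align*}
Since $\sigma(a,b)=\chi(H)$, the sum of these inequalities gives
$$\log|\nu^*v|\le\E_x(a,b)\le M.$$
By Lemma \ref{PROPER}, the element $\nu$ lies in a compact set depending only on $M$. Consequently
$$d(x,\exp(H')\cdot0)=d(\nu\cdot0,0)\le C_1,$$
for some $C_1=C_1(M)$. Moreover $\sigma(a,x)\le\sigma(a,b)+M$, and (\ref{COMPARE}) yields
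$$d(0,\exp(H')\cdot0)\le R:=C_0^2\,d(a,b)+C_0M+C_1.$$
By (\ref{POLYDISC}), the ball of radius $R$ in the flat $A\cdot0$ is covered by at most $(1+R)^r$ balls of radius $1$. The balls of radius $1+C_1$ with the same centers cover $J_M(a,b)$.
\end{proof}

\section{Analytic discs and $\Gamma$-orbits}

From now on $\Gamma$ is a torsion-free discrete subgroup of $\Aut(D)$. It acts freely and properly discontinuously on $D$, and we identify functions on $X$ with $\Gamma$-invariant functions on $D$. In Sections 4, 5 and 6 we assume that
\begin{equation}\label{SERIES}
\sum_{\gamma\in\Gamma}(1+|\gamma|)^r\,e^{-2|\gamma|}<\infty.
\end{equation}
For $R\in\R$, let $T(R)$ be the sum of the terms of this series with $|\gamma|\ge R$. Then $T$ is non-increasing and tends to $0$ as $R\to+\infty$. If $\delta(\Gamma)<2$, then (\ref{SERIES}) holds and $T$ decays exponentially.

The next proposition says that a disc with a far away center can return close to the orbit $\Gamma\cdot0$ only if the injectivity radius at its center is small. For $r=1$ it is essentially contained in \cite{Gao26}, Sect.\,2.

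\begin{prop}\label{RETURN}
Set $c:=2/C_0^2$. For all $L,m>0$ there is a constant $C>0$ with the following property. If an analytic disc $\varphi$ with center $x$ satisfies
$$\lambda\{\zeta\in\T\ :\ \ell(\varphi(\zeta))\le L\}\ge m,$$
then
$$\iota(x)^{2n}\le C\,T\big(c\,\ell(x)-C\big).$$
\end{prop}

\begin{proof}
The subgroup $\Gamma\cap G$ has finite index in $\Gamma$. Passing to this subgroup increases $\ell$ by a bounded non-negative amount, does not decrease $\iota$ and does not increase $T$. So, after enlarging $L$, we may assume that $\Gamma\subset G$.

Apply Proposition \ref{TRANSVERSE} to the set $E=\{\ell\circ\varphi\le L\}$. Let $(\zeta,\zeta')\in E\times E$ be a pair with excess at most $M$. There exist $\alpha,\gamma\in\Gamma$ such that
\begin{equation}\label{PAIR}
\varphi(\zeta)\in B(\alpha\cdot0,L),\qquad\varphi(\zeta')\in B(\alpha\gamma\cdot0,L).
\end{equation}
By (\ref{COMPARE}), one has $\E_x(\alpha\cdot0,\alpha\gamma\cdot0)\le M':=M+4C_0L$. This means that $\alpha$ belongs to
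$$\Gamma(\gamma):=\{\alpha\in\Gamma\ :\ \alpha^{-1}\cdot x\in J_{M'}(0,\gamma\cdot0)\}.$$
For fixed $\alpha$ and $\gamma$, by (\ref{HITTING}) and the triangle inequality, the pairs satisfying (\ref{PAIR}) have measure at most
$$16\cosh^4(L)\,e^{-2d(x,\alpha\cdot0)-2d(x,\alpha\gamma\cdot0)}\le16\cosh^4(L)\,e^{-2|\gamma|}.$$
It follows that
\begin{equation}\label{COUNT}
\eta\le16\cosh^4(L)\sum_{\gamma\in\Gamma}\#\Gamma(\gamma)\,e^{-2|\gamma|}.
\end{equation}

The points $\alpha^{-1}\cdot x$, for $\alpha\in\Gamma$, have mutual distance at least $\iota(x)$. The domain $D$ is homogeneous, and $d$ is comparable to the Euclidean distance on compact sets. So the number of such points in a ball of fixed radius is bounded by a constant multiple of $\iota(x)^{-2n}$. By Proposition \ref{FLAT},
$$\#\Gamma(\gamma)\le C'(1+|\gamma|)^r\,\iota(x)^{-2n},$$
where $C'$ depends only on $D$ and $M'$. Finally, if $\Gamma(\gamma)$ contains an element $\alpha$, then
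$$C_0|\gamma|\ge\sigma(\alpha\cdot0,x)+\sigma(x,\alpha\gamma\cdot0)-M'\ge2\ell(x)/C_0-M'.$$
Hence only the terms with $|\gamma|\ge c\,\ell(x)-M'$ contribute to (\ref{COUNT}), and the statement follows.
\end{proof}

\section{$\Gamma$-invariant plurisubharmonic functions}

In this section we turn Proposition \ref{RETURN} into plurisubharmonic functions on $X$, following \cite{Gao26}, Sect.\,3. A continuous function is {\it strictly plurisubharmonic} if locally it remains plurisubharmonic after subtracting a small positive multiple of $|z|^2$. A complex manifold with a continuous, strictly plurisubharmonic exhaustion is Stein \cite{Nar62}. A Stein manifold is {\it hyperconvex} if it carries a continuous, negative, plurisubharmonic function tending to $0$ at infinity.

By (\ref{SERIES}), the series $\sum_\gamma q(\gamma\cdot z,a)$ converges locally uniformly in $z$, for every $a\in D$. The next lemma is a variant of B.-Y.\,Chen's orbital potential on the ball (see \cite{Gao26}, Sect.\,3). A modification is needed because $-q$ is not strictly plurisubharmonic in higher rank.

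\begin{lem}\label{STRICT}
There is a continuous, strictly plurisubharmonic function $\rho_0\colon X\to(0,1)$.
\end{lem}

\begin{proof}
Fix a Hermitian norm $|\cdot|$ on $\p^+$ such that $|z|<1$ on $D$, and set
$$\psi(z):=\max\big\{\|z\|_D^2,\ (1+|z|^2)/4\big\}-1.$$
This function is continuous and plurisubharmonic, and $-q(\,\cdot\,,0)\le\psi<0$. It is strictly plurisubharmonic on $D_0:=\{\|z\|_D<1/2\}$. Choose elements $g_1,g_2,\ldots$ of $G$ such that the sets $g_i\cdot D_0$ cover $D$. The functions
$$w_i(z):=\sum_{\gamma\in\Gamma}\psi(g_i^{-1}\gamma\cdot z)$$
are $\Gamma$-invariant, continuous, negative and plurisubharmonic. Both $w_i$ and $e^{w_i}$ are strictly plurisubharmonic on $g_i\cdot D_0$. One can take $\rho_0:=\sum_i2^{-i}e^{w_i}$.
\end{proof}

For an integer $j\ge1$, set $\tau_j:=\min\{1,\max\{0,\ell-j\}\}$, and let $u_j$ be the largest plurisubharmonic function on $D$ with $u_j\le\tau_j$. It is $\Gamma$-invariant, takes values in $[0,1]$ and vanishes on $\{\ell\le j\}$. By Poletsky's theorem \cite{Pol91},
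\begin{equation}\label{POLETSKY}
u_j(x)=\inf\Big\{\int_\T\tau_j\circ\varphi\,d\lambda\ :\ \varphi\hbox{ an analytic disc with center }x\Big\}.
\end{equation}

\begin{lem}\label{ENVELOPE}
{\rm (i)} The functions $u_j$ are continuous.

\noindent
{\rm (ii)} Let $\{x_i\}$ be a sequence in $X$ such that
\begin{equation}\label{SEQUENCE}
\iota(x_i)^{-2n}\,T\big(c\,\ell(x_i)-C\big)\to0,\qquad\hbox{for every }C>0.
\end{equation}
Then $u_j(x_i)\to1$ as $i\to\infty$, for every $j$.
\end{lem}

\begin{proof}
(i) We use a translation argument (cf.\,\cite{Wal68} and \cite{Gao26}, Lemma 3.1). Only lower semicontinuity has to be proved. Fix $x\in D$ and $\varepsilon>0$, and set $L:=j+1$. Choose a finite subset $\Lambda$ of $\Gamma\cdot0$ such that
$$Q(z):=\cosh^2(L)\sum_{a\in\Gamma\cdot0\setminus\Lambda}q(z,a)$$
is smaller than $\varepsilon$ on $B(x,1)$. For all $g\in G$ close enough to the identity, one has
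$$\tau_j(g^{-1}\cdot z)\le\tau_j(z)+\varepsilon+Q(z),\qquad\hbox{for all }z\in D.$$
Indeed, on the finitely many balls $B(a,L)$ with $a\in\Lambda$ this follows from the continuity of $\tau_j$. On the remaining balls $B(a,L)$, with $a\in\Gamma\cdot0$, one has $Q\ge1$. Outside all these balls one has $\tau_j=1$.

As $-Q$ is plurisubharmonic, the maximality of $u_j$ implies that $u_j\circ g^{-1}-\varepsilon-Q\le u_j$. Evaluating at $g\cdot x$, one obtains $u_j(g\cdot x)\ge u_j(x)-2\varepsilon$ for all $g$ close to the identity. The points $g\cdot x$ fill a neighborhood of $x$, and (i) follows.

\smallskip\noindent
(ii) Let $m>0$. If $u_j(x_i)<1-m$, then by (\ref{POLETSKY}) there is an analytic disc $\varphi$, centered at a lift of $x_i$, such that $\lambda\{\ell\circ\varphi\le j+1\}\ge m$. By Proposition \ref{RETURN} and (\ref{SEQUENCE}), this happens only for finitely many $i$.
\end{proof}

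\begin{prop}\label{THICK}
The function $\rho:=\rho_0+\sum_{j\ge1}u_j$ is positive, continuous and strictly plurisubharmonic on $X$. It tends to $+\infty$ along every sequence satisfying $(\ref{SEQUENCE})$. In particular it is proper on $\{\iota\ge\varepsilon\}$, for every $\varepsilon>0$.
\end{prop}

\begin{proof}
The sum is locally finite and its terms are non-negative. So the first two statements follow from Lemmas \ref{STRICT} and \ref{ENVELOPE}. A divergent sequence in $\{\iota\ge\varepsilon\}$ satisfies (\ref{SEQUENCE}), because $\ell$ is an exhaustion and $T$ tends to $0$.
\end{proof}

\begin{theorem}\label{MAIN}
Assume that $\delta(\Gamma)<2$ and that $\log(1/\iota)=o(\ell)$ at infinity in $X$. Then $X$ is Stein and hyperconvex.
\end{theorem}

\begin{proof}
Since $T$ decays exponentially, every divergent sequence in $X$ satisfies (\ref{SEQUENCE}). Hence $\rho$ is an exhaustion, and $X$ is Stein. By Lemma \ref{ENVELOPE}, the function $u_1-1$ is continuous and tends to $0$ at infinity. It is non-positive and equals $-1$ at the origin, so it is negative by the maximum principle.
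\end{proof}

\begin{cor}\label{COVERINGS}
Let $\Gamma$ be a torsion-free subgroup of a cocompact lattice in $\Aut(D)$. If $\delta(\Gamma)<2$, then $D/\Gamma$ is Stein and hyperconvex.
\end{cor}

\begin{proof}
Let $Y\subset D$ be a compact set whose translates under the lattice cover $D$. Only finitely many elements of the lattice move some point of $Y$ by less than $1$. Those of infinite order have no fixed points, so their displacement has a positive lower bound on $Y$. By conjugation, $\iota$ has a positive lower bound on $D$.
\end{proof}

\begin{remark}
If $\iota$ has a positive lower bound, then the proof of Theorem \ref{MAIN} only uses (\ref{SERIES}). For $r=1$, condition (\ref{SERIES}) is the one in \cite{Gao26}, Thm.\,A.
\end{remark}

\section{The thin part}

Fix $0<\varepsilon<1$ and set $D_\varepsilon:=\{z\in D:\iota(z)<\varepsilon\}$. For a connected component $W$ of $D_\varepsilon$, denote by $\Gamma_W$ its stabilizer in $\Gamma$. Then $W/\Gamma_W$ is at the same time an open subset of $D/\Gamma_W$ and a component of the thin part $D_\varepsilon/\Gamma$ of $X$. The gluing argument below goes back, in rank one, to \cite{Che13}, \cite{Sar24} and \cite{Gao26}.

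\begin{theorem}\label{REDUCTION}
Assume that $\Gamma$ satisfies $(\ref{SERIES})$. Then $X$ is Stein if and only if $D/\Gamma_W$ is Stein for every component $W$ of $D_\varepsilon$.
\end{theorem}

\begin{proof}
The condition is necessary, since coverings of Stein manifolds are Stein \cite{Ste56}.

Conversely, let $W_1,W_2,\ldots$ be representatives of the $\Gamma$-orbits of the components. Let $\psi_i\ge0$ be a continuous plurisubharmonic exhaustion of $D/\Gamma_{W_i}$. Define a continuous plurisubharmonic function $\psi$ on the thin part of $X$ by setting $\psi:=\psi_i+i$ on $W_i/\Gamma_{W_i}$.

By Proposition \ref{THICK}, the function $\rho$ is proper on $Y:=\{\varepsilon/3\le\iota\le2\varepsilon/3\}$. So there is a convex increasing function $\beta\ge0$ on $[0,\infty)$ such that $\beta\circ\rho\ge\psi$ on $Y$. Then
$$\Phi:=\begin{cases}\rho+\beta\circ\rho,&\hbox{on }\{\iota>\varepsilon/3\},\\ \rho+\max\{\beta\circ\rho,\psi\},&\hbox{on }\{\iota<2\varepsilon/3\},\end{cases}$$
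is a well defined, continuous, strictly plurisubharmonic function on $X$.

It remains to see that the sublevel sets $\{\Phi\le t\}$ are compact. Their intersection with $\{\iota\ge\varepsilon/2\}$ is compact, because $\Phi\ge\rho$. On $\{\iota\le\varepsilon/2\}$ one has $\Phi\ge\psi$, so only the components with $i\le t$ are involved. The set $W_i\cap\{\iota\le\varepsilon/2\}$ is closed in $D$ and $\Gamma_{W_i}$-invariant. Its image in $D/\Gamma_{W_i}$ is therefore closed, and meets $\{\psi_i\le t\}$ in a compact set. The projections to $X$ of these finitely many compact sets cover the rest of $\{\Phi\le t\}$.
\end{proof}

In higher rank the groups $\Gamma_W$ need not be virtually nilpotent, since the thin regions of commuting elements can overlap in long chains. This cannot happen if $\Gamma$ does not contain $\Z^2$.

\begin{lem}\label{CYCLIC}
If $\Gamma$ has no subgroup isomorphic to $\Z^2$ and $\varepsilon$ is small enough, then every $\Gamma_W$ is cyclic.
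\end{lem}

\begin{proof}
We regard $\Gamma$ as a discrete subgroup of $GL(\g)$, by means of the adjoint representation of $\Aut(D)$, which is faithful.

The distance $d$ is bi-Lipschitz to the Bergman distance. By the Margulis lemma (\cite{BGS85}, \S\,8), for small $\varepsilon$ the groups
$$\Gamma_z:=\langle\,\gamma\in\Gamma\ :\ d(z,\gamma\cdot z)<\varepsilon\,\rangle$$
are virtually nilpotent. They are finitely generated and torsion-free, and do not contain $\Z^2$. So $\Gamma_z$ is infinite cyclic for $z\in D_\varepsilon$. An element which moves $z$ by less than $\varepsilon$ does the same with nearby points. Hence the groups $\Gamma_z$, for $z\in W$, are pairwise commensurable. Fix $z\in W$ and a generator $\gamma$ of $\Gamma_z$. If $g\in\Gamma_W$, then $\Gamma_{g\cdot z}=g\Gamma_zg^{-1}$, and
$$g\gamma^ag^{-1}=\gamma^b,\qquad\hbox{for some non-zero integers }a,\,b.$$

We show that $|a|=|b|$. If not, after replacing $g$ by its inverse we may assume that $|a|<|b|$. There is a permutation $\pi$ of the eigenvalues $t_i$ of $\Ad_\gamma$ such that $t_{\pi(i)}^a=t_i^b$. If $\pi$ has order $k$, then $t_i^{\,b^k-a^k}=1$ for all $i$. Thus some non-trivial power of $\gamma$ is of the form $\exp Y$, with $Y\in\g$ non-zero and nilpotent. Then $a\,\Ad_gY=bY$, and the non-trivial elements
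$$g^{-i}(\exp Y)g^i=\exp\big((a/b)^iY\big)$$
of $\Gamma$ tend to the identity. This contradicts the discreteness of $\Gamma$.

It follows that $g^2$ commutes with $\gamma^a$. By assumption, these two elements generate a cyclic group. So every non-trivial element of $\Gamma_W$ has a non-trivial power in $\langle\gamma\rangle$.

Let $\Lambda$ be a non-trivial finitely generated subgroup of $\Gamma_W$. Some $\gamma^k\not=1$ is a power of each of its non-trivial generators. This element is central in $\Lambda$, and $\Lambda/\langle\gamma^k\rangle$ is a torsion group. As $\Lambda$ contains no non-abelian free group, it is virtually solvable by the Tits alternative \cite{Tit72}. A finitely generated, virtually solvable torsion group is finite. Hence $\Lambda$ is virtually cyclic and torsion-free, that is, cyclic.

In particular $\Gamma_W$ is abelian. Its Zariski closure in $GL(\g)$ is an abelian Lie group with finitely many components, and discrete subgroups of such a group are finitely generated. Therefore $\Gamma_W$ is itself cyclic.
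\end{proof}

\begin{theorem}\label{NOZ2}
Assume that $\delta(\Gamma)<2$ and that $\Gamma$ has no subgroup isomorphic to $\Z^2$. Then $X$ is Stein.
\end{theorem}

\begin{proof}
The quotient of a bounded homogeneous domain by a discrete cyclic group of automorphisms is Stein, by the main theorem of \cite{Mie10}. So the statement follows from Lemma \ref{CYCLIC} and Theorem \ref{REDUCTION}.
\end{proof}

\begin{remark}\label{OPEN}
If $\delta(\Gamma)<1$, then $X$ is Stein with no further assumption, for an elementary reason. Let $\alpha\cdot0$ be an orbit point closest to $z$. Then $|\gamma|\le2d(z,\alpha\gamma\cdot0)$ for all $\gamma\in\Gamma$, and
$$P(z):=\sum_{\gamma\in\Gamma}q(z,\gamma\cdot0)\le4\sum_{\gamma\in\Gamma}\min\{e^{-2\ell(z)},e^{-|\gamma|}\}.$$
By dominated convergence, $P$ tends to $0$ at infinity in $X$. So $\rho_0-\log P$ is a strictly plurisubharmonic exhaustion. For $1\le\delta(\Gamma)<2$ and $r>1$, we do not know whether the condition in Theorem \ref{REDUCTION} is always satisfied.
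\end{remark}

\section{Appendix: optimality and arithmetic examples}

\begin{exa}\label{SHARP}
{\bf (optimality of the bound).} Let $D$ be any bounded symmetric domain, and let $\Delta$ be the diagonal of a maximal polydisc through $0$. It is the orbit of $0$ under a homomorphism $SU(1,1)\to G$ with finite kernel. By (\ref{POLYDISC}), the restriction of $d$ to $\Delta$ is the Poincar\'e distance of curvature $-4$.

Let $\Gamma$ be the image of a torsion-free cocompact lattice in $SU(1,1)$. A disc of radius $R$ in $\Delta$ has area $\pi\sinh^2R$, so $\delta(\Gamma)=2$. Being a surface group of genus at least two, $\Gamma$ does not contain $\Z^2$. For every $z\in D$ one has
$$d(z,\gamma\cdot z)\ge\lim_{i\to\infty}|\gamma^i|/i,$$
and the limit is the translation length of $\gamma$ on $\Delta$. Hence $\iota$ has a positive lower bound. Nevertheless $X$ contains the compact curve $\Delta/\Gamma$, and is not Stein. When $D$ is a polydisc, $X$ covers a product of compact Riemann surfaces. So the bound in Corollary \ref{COVERINGS} is optimal as well.
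\end{exa}

\begin{remark}
Endow each irreducible factor of $D$ with the invariant K\"ahler metric whose holomorphic sectional curvature has minimum $-4$. Let $d'$ be the resulting distance on $D$, and $\delta'(\Gamma)$ the corresponding critical exponent. For $d'$, the right hand side of (\ref{POLYDISC}) becomes $(\sum_jt_j^2)^{1/2}$. Thus $d'\le\sqrt r\,d$, with equality on $\Delta$. It follows that Theorems \ref{MAIN} and \ref{NOZ2} hold under the assumption $\delta'(\Gamma)<2/\sqrt r$, and that this bound is also optimal.
\end{remark}

\begin{exa}
{\bf (Hilbert modular varieties).} Let $\mathcal O$ be the ring of integers of a totally real field of degree $r$. The group $PSL_2(\mathcal O)$ acts on the product $\HH^r$ of $r$ upper half-planes. {\sl For every torsion-free subgroup $\Gamma$ of $PSL_2(\mathcal O)$ with $\delta(\Gamma)<2$, the quotient $\HH^r/\Gamma$ is Stein.}

Suppose that $d(z,\gamma\cdot z)<\varepsilon$, with $\gamma\not=1$. Then all conjugates of the trace of $\gamma$ have modulus at most $2\cosh\varepsilon$. As $\mathcal O$ is discrete in $\R^r$, for small $\varepsilon$ they all lie in $[-2,2]$. Since $\gamma$ has no fixed point, one of them equals $\pm2$, and $\gamma$ is unipotent. Unipotent elements fixing different cusps do not generate a virtually nilpotent group. So, by the Margulis lemma, each component $W$ of $D_\varepsilon$ determines a cusp, which is fixed by $\Gamma_W$.

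Move this cusp to infinity. Then $\Gamma_W$ consists of maps $z\mapsto az+b$, with $a$ totally positive, and its translations form a discrete subgroup $\Lambda\cong\Z^k$ of $\R^r$, with $k\ge1$. The translation by $b$ moves $(i,\ldots,i)$ by at most $\log(1+\max_j|b_j|)$, whence $\delta(\Gamma)\ge k$. Therefore $k=1$, and $a\Lambda=\Lambda$ forces $a=1$. So $\Gamma_W$ is cyclic, and one concludes by Theorem \ref{REDUCTION} and \cite{Mie10}.
\end{exa}

\begin{exa}
{\bf (Siegel modular varieties).} Let $D$ be the Siegel upper half-space of rank $r$. {\sl If $\Gamma$ is a torsion-free subgroup of $PSp(2r,\Z)$ with $\delta(\Gamma)<2$ and without non-trivial unipotent elements, then $D/\Gamma$ is Stein and hyperconvex.}

Indeed, if $d(z,\gamma\cdot z)<\varepsilon$, then the eigenvalues of $\gamma$ have modulus at most $e^\varepsilon$. There are only finitely many monic integral polynomials of degree $2r$ whose roots lie in a given bounded set. So for small $\varepsilon$ the eigenvalues have modulus at most $1$, and they are roots of unity by Kronecker's theorem. Then a power of $\gamma$ is unipotent, which forces $\gamma=1$. Hence $\iota$ has a positive lower bound, and Theorem \ref{MAIN} applies.
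\end{exa}

\end{document}
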